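\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dihedral rings near a Turing bifurcation by a single contraction argument}
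\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill, Bramburger and Lloyd constructed localised dihedral rings in angular Galerkin truncations of two-component reaction-diffusion systems by matching invariant manifolds across three regions of the radius. We give a short construction on the whole half-line, based on one explicit substitution, a Helmholtz Green's function and the contraction principle. We also show that their theorem is false as printed, and we prove it in an amended form. The matching equation must account for the truncation of quadratic interactions, its solution must be nondegenerate, and two error terms must be enlarged. We justify each amendment and obtain one asymptotic formula valid at all radii.
\end{abstract}

\section{Introduction}

Close to a Turing instability, a planar medium can support patterns that fill a bounded region and decay to the homogeneous state outside it; see the survey \cite{BHL}. Among these are rings, which reach their largest amplitude away from the centre. We study steady rings of
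\begin{equation}\label{RD}
\bu_t=\mathbf D\Delta\bu-\mathbf f(\bu,\mu),\qquad \bu\in\mathbb R^2,
\end{equation}
with $\mathbf D$ invertible. In the variables $\bu=(u,(1+\Delta)u)$, this includes the steady Swift--Hohenberg equation
\begin{equation}\label{SH}
0=-(1+\Delta)^2u-\mu u+\gamma u^2-u^3 .
\end{equation}

Axisymmetric rings were found by Lloyd and Sandstede \cite{LS}, using Scheel's radial spatial dynamics \cite{Scheel}, and the method was developed further in \cite{MS,Hill}. Hill, Bramburger and Lloyd carried it over to systems of finitely many angular modes, first for spots \cite{HBL1} and then for dihedral rings \cite{HBL}. Their ring theorem \cite[Theorem~2.2]{HBL} is our subject. Its proof builds a core manifold, puts the far field in normal form, follows the far-field manifold through two charts, and intersects the two manifolds. We know of no other proof. Non-radial localised solutions of the untruncated equation \eqref{SH} have been verified by computer at fixed parameter values \cite{CLN}.

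Our argument needs none of these four steps. One substitution removes the only large term in the scaled equations. The linear part is then a single complex Helmholtz operator, whose Green's function encodes both regularity at the origin and decay at infinity. A Bessel function with a slow envelope solves the equations approximately at all radii, and a contraction corrects it.

The statement in \cite{HBL} cannot be proved as it stands, because it is false (Proposition~\ref{prop:forced}). We amend it in three ways.
\begin{enumerate}
\item The matching equation acquires weights. These equal $1$, as in \cite{HBL}, when the quadratic coefficient $\gamma$ defined below vanishes.
\item The solution of the matching equation is required to be nondegenerate.
\item The core and transition formulas acquire terms of order $\mu^{3/4}$, and the transition formula also records the curvature of the envelope. The far-field formula is unchanged.
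\end{enumerate}
In addition, \cite{HBL} assumes $\mathbf f\in C^3$ but discards the terms above cubic order in its proof. We keep those terms and take the third derivatives of $\mathbf f$ to be locally Lipschitz.

Several ideas used here are borrowed. The far-field ansatz $q(s)\ba$, with $\ba$ fixed by a cubic equation, is from \cite{HBL}. Bessel functions with slow envelopes were used in a formal expansion by Hill and Lloyd \cite{HL}. Our substitution is a quadratic normal form in the manner of Shatah \cite{Shatah}, and Lemma~\ref{lem:avg} is first-order averaging \cite{SVM}. Proving uniform invertibility by passing to a limit problem is a familiar device, used for example by Floer and Weinstein \cite{FW}.

Section~\ref{sec:results} contains the hypotheses and results, and Section~\ref{sec:proof} the proof of the existence theorem. Section~\ref{sec:disc} lists what remains open. The counterexamples are proved in the appendix and play no part in the existence proof.

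\section{Main Results}\label{sec:results}

Let $\mathbf f(\mathbf 0,\mu)=\mathbf 0$, as is implicit in \cite{HBL}, and let $\mathbf f$ have locally Lipschitz third derivatives. We expand
\begin{equation}\label{expand}
\mathbf D^{-1}\mathbf f(\bu,\mu)=\mathbf M_1\bu+\mu\mathbf M_2\bu+\mathbf Q(\bu,\bu)+\mathbf C(\bu,\bu,\bu)+\mathbf h(\bu,\mu),
\end{equation}
with $\mathbf Q$ and $\mathbf C$ symmetric. By Taylor's theorem, $D_\bu^j\mathbf h=\OO((|\bu|+|\mu|^{1/2})^{4-j})$ for $j=1,2$, and $\mathbf h(\mathbf 0,\mu)=\mathbf 0$. The first two hypotheses are those of \cite{HBL}.

\begin{hyp}[Turing instability]\label{H1}
There is a basis $\hat U_0,\hat U_1$ of $\mathbb R^2$ with $(\mathbf M_1+1)\hat U_0=\mathbf 0$ and $(\mathbf M_1+1)\hat U_1=\hat U_0$.
\end{hyp}

With $\hat U_0^*,\hat U_1^*$ the dual basis, set
\begin{gather*}
\alpha=\langle\hat U_0^*,\mathbf Q(\hat U_0,\hat U_0)\rangle,\quad
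\beta=\langle\hat U_1^*,\mathbf Q(\hat U_0,\hat U_1)\rangle,\quad
\gamma=\langle\hat U_1^*,\mathbf Q(\hat U_0,\hat U_0)\rangle,\quad
\delta=\langle\hat U_1^*,\mathbf C(\hat U_0,\hat U_0,\hat U_0)\rangle,\\
g_1=\gamma(\alpha+\beta+\gamma),\qquad g_2=\tfrac1{18}\gamma(\gamma-3\alpha-3\beta),\qquad g_3=\tfrac34\delta .
\end{gather*}

\begin{hyp}[Subcriticality]\label{H2}
$c_0:=-\frac14\langle\hat U_1^*,\mathbf M_2\hat U_0\rangle>0$ and $c_3:=-(g_1+g_2+g_3)<0$.
\end{hyp}

Fix integers $m\ge1$ and $N\ge0$, and let $P$ be the orthogonal projection in $\theta$ onto the span of $\cos(mn\theta)$, $0\le n\le N$. The Galerkin system is
\begin{equation}\label{Gal}
\Delta\bu=P\,\mathbf D^{-1}\mathbf f(\bu,\mu),\qquad \bu(r,\theta)=\sum_{n=-N}^N\bu_{|n|}(r)\cos(mn\theta).
\end{equation}

As in \cite{HBL}, $q$ denotes the solution of $(\frac{\mathrm d}{\mathrm ds}+\frac1{2s})^2q=c_0q+c_3q^3$ obtained by van den Berg, Groothedde and Williams \cite[Theorem~1.1]{BGW}. It satisfies $q=q_0s^{1/2}+\OO(s^{3/2})$ as $s\to0$, with $q_0>0$, and $q=\OO(s^{-1/2}\ee^{-\sqrt{c_0}s})$ as $s\to\infty$. The linearisation about $q$ has no nonzero bounded solution, a fact we use only to check Hypothesis~\ref{H3} below in examples. We put
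\begin{equation}\label{w}
w=s^{1/2}q,\qquad\text{so that}\qquad w''=c_0w+c_3w^3/s .
\end{equation}

Define $\bG:\mathbb C^{N+1}\to\mathbb C^{N+1}$ by
\begin{equation}\label{G}
G_n(A)=\sum_{\substack{i+j+k=n\\|i|,|j|,|k|\le N}}\omega_{ijk}\,(-1)^{\frac{m(|i|+|j|-|k|-n)}2}A_{|i|}A_{|j|}\overline{A_{|k|}},\qquad
\omega_{ijk}=\frac{g_1\mathbf 1_{|j+k|\le N}+g_2\mathbf 1_{|i+j|\le N}+g_3}{g_1+g_2+g_3}.
\end{equation}
The \emph{matching equation} is $\ba=\bG(\ba)$ for $\ba\in\mathbb R^{N+1}$. We write $D\bG(\ba)$ for the real-linear derivative.

\begin{hyp}[Nondegeneracy]\label{H3}
The only bounded solution $p:[0,\infty)\to\mathbb C^{N+1}$ of
\begin{equation}\label{lin}
p''=c_0p+c_3q^2D\bG(\ba)p,\qquad \re p(0)=0,\qquad \im p'(0)=0,
\end{equation}
is $p=0$.
\end{hyp}

\begin{thm}\label{thm:ring}
Assume Hypotheses~\ref{H1} and \ref{H2}, and let $\ba$ be a solution of the matching equation satisfying Hypothesis~\ref{H3}. There is $\mu_0>0$ such that, for $0<\mu<\mu_0$, system \eqref{Gal} has a solution with
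\begin{equation}\label{uniform}
\begin{split}
\bu_n(r)={}&\sqrt{2\pi}\,a_n\big[\mu^{\frac14}w(s)J_{mn+1}(r)\hat U_0+2\mu^{\frac34}w'(s)J_{mn}(r)\hat U_1\big]\\
&+\ee^{-\sqrt{c_0}s/2}\big[\OO\big(\mu^{\frac34}(1+r)^{-\frac12}\big)\hat U_0+\OO(\mu)\big],\qquad s=\mu^{\frac12}r,
\end{split}
\end{equation}
uniformly in $r\ge0$. Moreover, for any fixed $r_0,r_1>0$,
\begin{equation}\label{three}
\bu_n=\begin{cases}
2a_n\mu^{\frac34}q_0\sqrt{\frac\pi2}\big[rJ_{mn+1}\hat U_0+2J_{mn}\hat U_1\big]+\mu^{\frac34}b_nJ_{mn}\hat U_0+\OO(\mu),& r\le r_0,\\[3pt]
2a_n\mu^{\frac34}q_0\big[r^{\frac12}\sin\psi_n\,\hat U_0+2r^{-\frac12}\cos\psi_n\,\hat U_1\big]+\OO(\mu^{\frac34}r^{-\frac12}+\mu^{\frac74}r^{\frac52}),& r_0\le r\le r_1\mu^{-\frac12},\\[3pt]
2a_n\mu^{\frac12}\big[q(\mu^{\frac12}r)\sin\psi_n\,\hat U_0+2\big(\tfrac{\mathrm d}{\mathrm dr}+\tfrac1{2r}\big)q(\mu^{\frac12}r)\cos\psi_n\,\hat U_1\big]+\OO(\mu),& r\ge r_1\mu^{-\frac12},
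\end{cases}
\end{equation}
where $\psi_n=r-\frac{mn\pi}2-\frac\pi4$ and the constants $b_n=b_n(\mu)$ are bounded.
\end{thm}

Theorem~2.2 of \cite{HBL} asserts \eqref{three} with all $\omega_{ijk}=1$, without Hypothesis~\ref{H3}, with $b_n=0$, and with error $\OO(\mu)$ in the second line. The next result explains why we depart from this.

\begin{prop}\label{prop:forced}
Assume Hypotheses~\ref{H1} and \ref{H2}.
\begin{enumerate}
\item[(a)] If solutions of \eqref{Gal} satisfy the third line of \eqref{three} as $\mu\to0^+$, for some real $\ba$, then $\ba=\bG(\ba)$. In particular, for \eqref{SH} with $N=1$, the solution $(0,3^{-1/2})$ of the unweighted matching equation gives no ring.
\item[(b)] If $a_n\ne0$, the second line of \eqref{three} cannot hold with error $\OO(\mu)$. Also, for a given family of solutions, $b_n\to0$ for at most one of the admissible choices $\hat U_1+t\hat U_0$ of generalised eigenvector.
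\item[(c)] Theorem~\ref{thm:ring} is false if Hypothesis~\ref{H3} is deleted.
\end{enumerate}
\end{prop}

\begin{rmk}
The weights arise because the product of two modes is truncated before it multiplies a third. In \cite[Appendix~A]{HBL} the intermediate mode is summed without this restriction. Our error in the second line of \eqref{three} has relative size $\OO(r_0^{-1}+r_1^2)$. A comparable error appears in \cite[Lemma~3.7]{HBL}, but not in the theorem stated there.
\end{rmk}

\begin{rmk}\label{rmk:spec}
Hypothesis~\ref{H3} is a condition on finitely many eigenvalues. The map $D\bG(\ba)$ acts on real and imaginary parts by real matrices $G_+$ and $G_-$. Let $\Lambda_D$ and $\Lambda_N$ be the sets of $\lambda$ for which $p''=c_0p+\lambda c_3q^2p$ has a nonzero bounded solution with $p(0)=0$ and $p'(0)=0$, respectively. By Sturm--Liouville theory these are disjoint discrete subsets of $(0,\infty)$. Triangularising $G_\pm$ shows that Hypothesis~\ref{H3} holds exactly when $G_+$ has no eigenvalue in $\Lambda_D$ and $G_-$ has none in $\Lambda_N$.

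Homogeneity and phase invariance give $G_+\ba=3\ba$ and $G_-\ba=\ba$. These two eigenvalues are harmless: $3\notin\Lambda_D$ by \cite{BGW}, and $1\in\Lambda_D$ by \eqref{w}. Transversality is checked in \cite[Lemma~3.6]{HBL} only along $\ba$. The remainder terms need not preserve that direction, so the other eigenvalues matter as well.
\end{rmk}

We illustrate the theorem at low truncation orders.

\underline{$N=0$:} Here $\ba=\pm1$ and Hypothesis~\ref{H3} holds by Remark~\ref{rmk:spec}. We recover axisymmetric rings.

\underline{$N=1$:} With $\tau=(g_1+g_2)/(g_1+g_2+g_3)$, definition \eqref{G} reads
\begin{equation}\label{N1}
\begin{split}
G_0&=|A_0|^2A_0+4|A_1|^2A_0+2(-1)^mA_1^2\overline{A_0},\\
G_1&=2|A_0|^2A_1+(-1)^mA_0^2\overline{A_1}+(3-\tau)|A_1|^2A_1 .
\end{split}
\end{equation}
For \eqref{SH}, Hypothesis~\ref{H2} means $\gamma^2>27/38$, and $\tau=38\gamma^2/(38\gamma^2-27)>1$. If $m$ is even, the matching equation has the solution
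\[
a_0^2=\frac{3+\tau}{15+\tau},\qquad a_1^2=\frac2{15+\tau}.
\]
Taking traces, the remaining eigenvalues of $G_+$ and $G_-$ are $3(1-\tau)/(15+\tau)$ and $(1-\tau)/(15+\tau)$. Both are negative, so this ring exists for every subcritical $\gamma$. At $\gamma=1.6$ it has $\ba\approx(0.517,0.349)$, in place of the value $(0.447,0.365)$ listed in \cite{HBL}.

\section{Proof of Theorem~\ref{thm:ring}}\label{sec:proof}

We remove the large quadratic term in \S\ref{ss:sub} and write down an approximate solution in \S\ref{ss:app}. We invert the linearisation in \S\ref{ss:lin} and apply the contraction principle in \S\ref{ss:con}.

Replacing $\mu$ by $c_0\mu$ and $q(s)$ by $c_0^{-1/2}q(c_0^{-1/2}s)$, we may take $c_0=1$. Let $\eps=\mu^{1/2}$, $s=\eps r$, $L=\Delta+1$, and
\[
\rho=\min\{1,(\eps+s)^{1/2}\},\qquad \sigma=\eps/\rho^2=\max\{\eps,(1+r)^{-1}\}.
\]
Constants do not depend on $r$ or on the small parameter $\eps$. We regard functions of $(r,\theta)$ as functions of $r>0$ with values in a finite-dimensional space of cosine polynomials, on which $P$ and $\partial_\theta^2$ are bounded. A subscript $n$ denotes a Fourier coefficient as in \eqref{Gal}, and $\nu=mn$. Fix a smooth $\chi(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

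\subsection{The Substitution}\label{ss:sub}

Write
\begin{equation}\label{sub}
\bu=\eps x\,\hat U_0+\eps^2y\,\hat U_1,\qquad y=z+\chi S,\qquad S=\tfrac\gamma3P(x^2+2x_r^2).
\end{equation}
The unknown is $W=(x,z)$. For a ring, $x$ has size $\rho$ and $z$ has size $1/\rho$, so we set
\[
\xi=\xi(W)=(x/\rho,\;x_r/\rho,\;\rho z,\;\rho z_r).
\]
We write $\Lip(g)$ for a continuous function of $(r,\xi)$ that vanishes at $\xi=0$ and has Lipschitz constant $\OO(g)$ in $\xi$ on each bounded set. Thus $x,x_r=\Lip(\rho)$, $\;y,z,z_r=\Lip(1/\rho)$, and $\Lip(g)\Lip(g')=\Lip(gg')$.

\begin{lem}\label{lem:sub}
For bounded $\xi$, system \eqref{Gal} is equivalent to
\begin{equation}\label{main}
\cL W:=\big(\eps^{-1}Lx-z,\;\eps^{-1}Lz+4x\big)=\cN(\xi)+\cR(\xi),
\end{equation}
where $\cR=\Lip(\sigma)$ and
\begin{gather*}
\cN=\chi\Big(S+\alpha Px^2,\;\;P\Big[2\beta x(z+S)+\delta x^3+2\gamma xv-\tfrac{4\gamma}3x_r\tilde v-\tfrac{8\gamma}{3s}xx_r\Big]\Big),\\
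v=z+S+\alpha Px^2,\qquad \tilde v=z_r+(2\alpha-\tfrac23\gamma)P(xx_r).
\end{gather*}
As a polynomial in $\xi$, $\cN$ has bounded coefficients and only terms of degrees two and three.
\end{lem}

\begin{proof}
The last assertion holds because $\rho^2/s\le2$ for $r\ge1$. The components of \eqref{Gal} are
\begin{equation}\label{xy}
\eps^{-1}Lx=y+\alpha Px^2+R_0,\qquad
\eps^{-1}Ly=\eps^{-1}\gamma Px^2-4x+P(2\beta xy+\delta x^3)+R_1 .
\end{equation}
The contributions of $\mathbf h$ to $R_0$ and $R_1$ are $\Lip(\eps)$. Every other term is $\eps$ times a product of factors $x$ and $\eps y$, which are $\Lip(1)$, and at most two factors $y$. Hence $R_0,R_1=\Lip(\sigma)$.

For $r\ge1$, the first equation of \eqref{xy} expresses
\[
E:=x_{rr}+x=Lx-x_r/r-x_{\theta\theta}/r^2
\]
as a function of $\xi$, and $E=\Lip(\sigma\rho)$. It follows in turn that $y_r=\Lip(1/\rho)$, that $\partial_rR_0=\Lip(\sigma)$ by the same count of factors, and that $E_r=\Lip(\sigma\rho)$. So $S$, $S_r$ and $S_{rr}$ are $\Lip(\rho^2)$. For $r\le2$ we have $\rho^2\le3\eps$ and $\sigma\ge\frac13$. There $\cN$, $\eps^{-1}L(\chi S)$ and all nonlinear terms of \eqref{xy} are $\Lip(\sigma)$, which gives \eqref{main}.

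For $r\ge2$, put $T=x^2+2x_r^2$. Direct differentiation gives
\[
T_r=-2xx_r+4x_rE,\qquad T_{rr}+T=3x^2-6xE+4x_rE_r+4E^2 .
\]
The first identity shows that $v_r=\tilde v+\Lip(\sigma\rho^2)$. Therefore
\[
E=\eps v-x_r/r+\Lip(\sigma^2\rho),\qquad E_r=\eps\tilde v+x/r+\Lip(\sigma^2\rho).
\]
Since $\sigma^2\rho^2=\eps\sigma$, we obtain
\[
LT=3x^2+\eps(4x_r\tilde v-6xv)+8xx_r/r+\Lip(\eps\sigma).
\]
Subtracting $\eps^{-1}LS=\frac\gamma{3\eps}PLT$ from the second equation of \eqref{xy} cancels $\eps^{-1}\gamma Px^2$ and gives \eqref{main}.

The calculation used only the first equation, which is the same in both systems and makes $x$ of class $C^3$ for $r\ge1$. It can therefore be reversed.
\end{proof}

The \emph{wave} with amplitudes $A,B\in\mathbb C^{N+1}$ is
\[
(x_n,z_n)=2\im\big[(A_n,B_n)\ee^{\ii\psi_n}\big],
\]
where $x_r$ and $z_r$ are always computed as if $A$ and $B$ were constant. The \emph{first harmonic} of a function that is $2\pi$-periodic in $r$ is its $\ee^{\pm\ii r}$ part.

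\begin{lem}\label{lem:harm}
Evaluate $\cN$ on this wave, with $s$ frozen and $\chi=1$. The first harmonic of the result is the wave with amplitudes $(0,-4c_3\bG(A))$.
\end{lem}

\begin{proof}
Quadratic terms give only even harmonics. The cubic terms lie in the second component. With $v_0=S+\alpha Px^2$, they are
\[
P\big[2\beta xS+\delta x^3+2\gamma xv_0-\tfrac{4\gamma}3x_r\partial_rv_0\big].
\]
Writing $x=Z(\theta)\ee^{\ii r}+\text{c.c.}$, we have
\[
S=2\gamma P|Z|^2-\tfrac\gamma3(\ee^{2\ii r}PZ^2+\text{c.c.}),\qquad
v_0=2(\alpha+\gamma)P|Z|^2+(\alpha-\tfrac\gamma3)(\ee^{2\ii r}PZ^2+\text{c.c.}).
\]
The coefficient of $\ee^{\ii r}$ is therefore
\[
4P\big[g_1\,ZP|Z|^2+g_2\,\overline ZPZ^2+g_3|Z|^2Z\big].
\]
Now insert $Z_n=-\ii A_n\ee^{\ii(\psi_n-r)}$. The inner projections produce the indicators in \eqref{G}, and the phases produce the signs.
\end{proof}

\subsection{The Approximate Solution}\label{ss:app}

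We use the norms
\[
\|V\|=\sup_{r>0}\rho\,\ee^{s/2}(|V|+|V_r|),\qquad \|F\|_*=\sup_{r>0}\rho^{5/2}\ee^{s/2}|F|,
\]
and note that
\begin{equation}\label{norms}
|\xi(V)|\le C\rho^{-2}\ee^{-s/2}\|V\|,\qquad \|\sigma\ee^{-s/2}\|_*\le\eps,\qquad \|\sigma\rho^{-2}\ee^{-s/2}\|_*\le\eps^{1/4}.
\end{equation}
With $j_\nu=\sqrt{\pi/2}\,J_\nu$, define $W_*=(x_*,z_*)$ by
\[
x_{*,n}=2a_n\eps^{-1/2}w(s)j_{\nu+1}(r),\qquad z_{*,n}=4a_n\eps^{-1/2}w'(s)j_\nu(r),\qquad \xi_*=\xi(W_*).
\]
Near $s=0$ we have $w=\OO(s)$, so \eqref{w} gives $w''=\OO(s)$ and $sw'-w=\OO(s^3)$. Together with the decay of $q$, this shows that $w$, its first three derivatives, $w/s$, $(w/s)'$ and $w''/s$ are all $\OO(\ee^{-s})$ on $(0,\infty)$.

Recall from \cite[\S10.17]{DLMF} that $r^{1/2}(j_\nu,j_{\nu+1})=(\cos\psi_n,\sin\psi_n)+\OO(1/r)$, with the corresponding expansions for derivatives. Hence $\xi_*=\OO(\ee^{-s})$. For $r\ge1$, moreover, $\xi_*$ differs by $\OO(\sigma\ee^{-s})$ from the value of $\xi$ on the wave with amplitudes
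\begin{equation}\label{amps}
s^{-1/2}(w\ba,\;2\ii w'\ba).
\end{equation}

\begin{lem}\label{lem:app}
There is $W_c$ with $\|W_c\|\le C\eps$ and $\cL(W_*+W_c)=\cN(\xi_*)+\OO(\sigma\ee^{-s})$.
\end{lem}

\begin{proof}
The recurrences $j_{\nu+1}'=j_\nu-\frac{\nu+1}rj_{\nu+1}$ and $j_\nu'=\frac\nu rj_\nu-j_{\nu+1}$ give, on the $n$th mode,
\begin{align*}
L[w\,j_{\nu+1}]&=2\eps w'j_\nu+\eps^2\big[w''-(2\nu+1)(w/s)'\big]j_{\nu+1},\\
L[w'j_\nu]&=-2\eps w''j_{\nu+1}+\eps^2\big[w'''+(2\nu+1)w''/s\big]j_\nu .
\end{align*}
Using \eqref{w} and $\eps^{1/2}(|j_\nu|+|j_{\nu+1}|)\le C\sigma$, we find
\[
(\cL W_*)_n=\big(0,\,-8c_3a_nq^3\chi\sin\psi_n\big)+\OO(\sigma\ee^{-s}).
\]
Since $\bG(q\ba)=q^3\ba$, Lemma~\ref{lem:harm} shows that the leading term is $\chi$ times the first harmonic of $\cN$ on the wave \eqref{amps}. Thus
\[
\cN(\xi_*)-\cL W_*=\chi\sum_{l=0,\pm2,\pm3}N_l(s)\ee^{\ii lr}+\OO(\sigma\ee^{-s}).
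\]
Each $N_l$ is a linear combination of $w^2/s$, $ww'/s$, $(w/s)^2$ and $s^{3/2}(w/s)^3$. So $N_l$ and $N_l'$ are $\OO(\ee^{-s})$, and $N_l''=\OO((1+s^{-1})\ee^{-s})$. The function
\[
W_c=\eps\chi\sum_{l=0,\pm2,\pm3}(1-l^2)^{-1}N_l(s)\ee^{\ii lr}
\]
then has the required properties.
\end{proof}

\subsection{The Linear Problem}\label{ss:lin}

Let $Y$ be the Banach space of continuous pairs $F$, with values in the range of $P$, for which $\|F\|_*<\infty$.

\begin{lem}\label{lem:green}
The operator $\cL$ has a right inverse $\cK$ on $Y$ with $\|\cK F\|\le C\|F\|_*$.
\end{lem}

\begin{proof}
Identify a pair $(x,z)$ with $2x+\ii z$. Then $\cL=\eps^{-1}(\Delta+k^2)$, where $k=\sqrt{1+2\ii\eps}$ has $\im k\ge\frac34\eps$. Set
\[
(\cK F)_n(r)=\eps\int_0^\infty K(r,t)F_n(t)\,\mathrm dt,\qquad
K(r,t)=-\frac{\ii\pi t}2\,J_\nu(k\min\{r,t\})\,H^{(1)}_\nu(k\max\{r,t\}).
\]
This is the Green's function of Bessel's operator. The standard expansions at $0$ and $\infty$ \cite[\S\S10.7, 10.17]{DLMF} give
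\[
|K|+|K_r|\le C\Big(\frac{1+t}{1+r}\Big)^{1/2}\ee^{-\frac34\eps|r-t|}.
\]
For $r,t\le1$, the factor $t$ absorbs the singularity of $H^{(1)}_\nu$ and of its derivative. Since $(\eps+s)^{1/2}\rho^{-5/2}\le s^{-3/4}+(1+s)^{1/2}$, we conclude that
\[
|\cK F|+|\partial_r\cK F|\le\frac{C\ee^{-s/2}\|F\|_*}{(\eps+s)^{1/2}}\int_0^\infty\big(t^{-3/4}+(1+t)^{1/2}\big)\ee^{-|s-t|/4}\,\mathrm dt\le C\rho^{-1}\ee^{-s/2}\|F\|_* .\qedhere
\]
\end{proof}

In the next lemma $V$ depends on $\eps$, which tends to $0$ along a sequence. The term $o(1)$ is uniform for $s$ in compact subsets of an open interval $I\subset(0,\infty)$.

\begin{lem}\label{lem:avg}
Let $V$, $V_r$ and $\cL V$ be uniformly bounded for $s$ in compact subsets of $I$.
\begin{enumerate}
\item[(i)] Along a subsequence, $(V,V_r)$ is within $o(1)$ of a wave with amplitudes $s^{-1/2}(p,\tilde p)$, where $p$ and $\tilde p$ are continuous on $I$.
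\item[(ii)] Suppose also that $\cL V=\Phi(s,r)+o(1)$, where $\Phi$ is continuous and $2\pi$-periodic in $r$, with first harmonic of amplitudes $(0,-4s^{-1/2}\phi(s))$. Then $\tilde p=2\ii p'$ and $p''=p+\phi$.
\item[(iii)] If $I=(0,\infty)$ and $\|V\|+\|\cL V\|_*$ is bounded, then $(p,\tilde p)$ is bounded and $\re(p,\tilde p)\to0$ as $s\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\sqrt{\pi/2}\,H^{(1)}_\nu(r)$. Then $\re\eta=j_\nu$, $\;r\im(\overline\eta\eta')=1$, and $r^{1/2}(\eta,\eta')=(1,\ii)\ee^{\ii\psi_n}+\OO(1/r)$. Define
\[
\Pi_n=\tfrac12\eps^{1/2}r\,\big(\overline\eta\,\partial_rV_n-\overline{\eta'}\,V_n\big)\in\mathbb C^2 .
\]
Then
\[
(V_n,\partial_rV_n)=2\eps^{-1/2}\im(\Pi_n\eta,\Pi_n\eta'),\qquad
\frac{\mathrm d\Pi_n}{\mathrm ds}=\tfrac12s^{1/2}\,r^{1/2}\overline\eta\,\big(\eps^{-1}LV\big)_n .
\]
So $\Pi$ is locally bounded and locally equi-Lipschitz in $s$. By the Arzel\`a--Ascoli theorem a subsequence converges to some $(p,\tilde p)$, which proves (i).

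For (ii), integrate the equation for $\Pi$ and let $\eps\to0$. Only the first harmonic of $\eps^{-1}LV$ survives, by the Riemann--Lebesgue lemma. This gives $2\ii(p,\tilde p)'=(\tilde p,\,-4p-4\phi)$.

For (iii), we have $|\Pi|\le Cs^{1/2}\rho^{-1}\ee^{-s/2}\le C$ when $r\ge1$. Also $\re\Pi$ involves only $j_\nu$, so it vanishes at $r=0$. As $r^{1/2}j_\nu$ is bounded, $|\mathrm d\re\Pi/\mathrm ds|\le Cs^{1/2}\rho^{-5/2}\le Cs^{-3/4}$ for $s\le1$. Hence $|\re\Pi|\le Cs^{1/4}$ there.
\end{proof}

Let $\cA V=D\cN(\xi_*)\,\xi(V)$. Since $D\cN(\xi_*)=\OO(\ee^{-s})$, the first bound in \eqref{norms} gives
\begin{equation}\label{tight}
\rho^{5/2}\ee^{s/2}|\cA V|\le C\rho^{1/2}\ee^{-s}\|V\| .
\end{equation}

\begin{lem}\label{lem:inv}
For small $\eps$, the operator $1-\cA\cK$ is invertible on $Y$, with uniformly bounded inverse.
\end{lem}

\begin{proof}
For fixed $\eps$, $\cK$ maps bounded sets to sets that are locally bounded in $C^2(0,\infty)$. The coefficients of $\cA$ vanish for $r\le1$ and decay at infinity, so $\cA\cK$ is compact. By the Fredholm alternative it is enough to rule out a sequence with
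\[
\eps\to0,\qquad \|F\|_*=1,\qquad \|F-\cA\cK F\|_*\to0 .
\]
Given such a sequence, apply Lemma~\ref{lem:avg} to $V=\cK F$, for which $\cL V=\cA V+o(1)$. Both $W_*$ and $V$ are asymptotic to waves. Differentiating Lemma~\ref{lem:harm} at the amplitudes \eqref{amps} shows that part (ii) applies with $\phi=c_3q^2D\bG(\ba)p$. The resulting equation is regular at $s=0$, and part (iii) supplies boundedness and the boundary conditions in \eqref{lin}.

Hypothesis~\ref{H3} now gives $p=\tilde p=0$. So $\cA V\to0$ uniformly on compact subsets of $\{s>0\}$. The factor $\rho^{1/2}\ee^{-s}$ in \eqref{tight} is small for $s$ near $0$ and near $\infty$. Hence $\|\cA V\|_*\to0$, which contradicts $\|F\|_*=1$.
\end{proof}

\subsection{The Contraction and the Radial Profile}\label{ss:con}

Put $W=W_*+W_c+\cK F$. Then \eqref{main} becomes
\[
(1-\cA\cK)F=\cT(F):=\cN(\xi(W))+\cR(\xi(W))-\cA\cK F-\cL(W_*+W_c).
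\]
By Lemma~\ref{lem:app} and \eqref{norms}, $\cT(0)=\OO(\sigma\ee^{-s/2})$, so $\|\cT(0)\|_*\le C\eps$.

On a ball $\|F\|_*\le M\eps$, we have $|\xi(W)-\xi_*|\le C_M\sigma$. There $D\cN(\xi(W))-D\cN(\xi_*)$ and the Lipschitz constant of $\cR$ are both at most $C_M\sigma$. By \eqref{norms} and Lemma~\ref{lem:green},
\[
\|\cT(F)-\cT(F')\|_*\le C_M\eps^{1/4}\|F-F'\|_* .
\]
Choose $M$ large and then $\eps$ small. By Lemma~\ref{lem:inv}, $(1-\cA\cK)^{-1}\cT$ is a contraction of the ball into itself. Its fixed point gives a solution of \eqref{Gal} with
\[
\|W-W_*\|\le C\eps .
\]

It remains to read off the profile. Since $S=\OO(\ee^{-s})$, we have
\[
x-x_*=\OO(\eps\rho^{-1}\ee^{-s/2}),\qquad y-z_*=\OO(\ee^{-s/2}).
\]
In view of \eqref{sub}, this is \eqref{uniform}. The last two lines of \eqref{three} follow from \eqref{uniform}, the expansion of $J_\nu$ at infinity, and
\[
w=q_0s+\OO(s^3),\qquad w'=q_0+\OO(s^2).
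\]
On $[0,r_0]$ we have $x-x_*=\OO(\eps^{1/2})$. There $L(x-x_*)=\OO(\eps)$, by \eqref{xy} and the first identity in the proof of Lemma~\ref{lem:app}. Variation of constants gives $x_n-x_{*,n}=\eps^{1/2}b_nJ_\nu+\OO(\eps)$ with $b_n$ bounded. This yields the first line of \eqref{three} and completes the proof. \qed

\section{Discussion}\label{sec:disc}

Apart from the function $q$ named in the statement, the proof uses only Bessel asymptotics and elementary functional analysis. The core enters through the single estimate $|\re\Pi|\le Cs^{1/4}$. This supplies a Dirichlet condition for the real part of the amplitude and a Neumann condition for the imaginary part.

Hypothesis~\ref{H3} is sufficient but not necessary for an individual $\ba$. For example, if $\ba$ is supported on multiples of $k$, the theorem can be applied with $(km,\lfloor N/k\rfloor)$ in place of $(m,N)$, and nondegeneracy is then needed only in those modes. Our counterexample to dropping the hypothesis has $\gamma\ne0$. We do not know whether every solution of the matching equation gives a ring when $\gamma=0$, and we make no claim for $\mathbf f$ that is merely $C^3$. As in \cite{HBL}, $\mu_0$ depends on $N$, so the passage to the untruncated equation remains open.

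\appendix
\section{Proof of Proposition~\ref{prop:forced}}

We keep the notation of Section~\ref{sec:proof}. We also use the interior estimate $|\nabla v|\le C\sup(|v|+|Lv|)$, where the supremum is over the unit disc about the given point.

\medskip\noindent\textbf{Part (a).}
For $s>r_1$, the third line of \eqref{three} says that $x_n=2a_nq\sin\psi_n+\OO(\eps)$ and $y=\OO(1)$. By \eqref{xy}, $Lx$ and $Ly$ are bounded. The interior estimate then bounds $\xi$ on compact $s$-intervals, and so $\cL W=\cN(\xi)+o(1)$.

Lemmas~\ref{lem:avg} and \ref{lem:harm} show that $W$ is asymptotic to the wave \eqref{amps}, and that $p=w\ba$ solves $p''=p+c_3\bG(p)/s$. Comparison with \eqref{w} gives $\ba=\bG(\ba)$. For \eqref{SH} with $N=1$ and $\ba=(0,3^{-1/2})$, formula \eqref{N1} gives $G_1(\ba)=(1-\tau/3)a_1\ne a_1$.

\medskip\noindent\textbf{Part (b).}
Suppose the second line holds with error $\OO(\mu)$. On $[r_0,r_0+1]$, the function $\mu^{-3/4}\langle\hat U_1^*,\bu_n\rangle$ converges uniformly to $4a_nq_0r^{-1/2}\cos\psi_n$. By \eqref{Gal}, its image under $L$ tends to $0$. So $r^{-1/2}\cos\psi_n$ solves Bessel's equation of integer order $mn$. This is impossible, since it solves Bessel's equation of order $\frac12$.

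Replacing $\hat U_1$ by $\hat U_1+t\hat U_0$ preserves Hypothesis~\ref{H1} and the numbers $c_0$, $\alpha+\beta$, $\gamma$ and $\delta$. For a given solution it changes $b_n$ by $-2\sqrt{2\pi}\,q_0a_nt+o(1)$. This proves the second claim.

\medskip\noindent\textbf{Part (c).}
Take $N=1$ and $m$ odd, and consider the two equations
\[
(1+\Delta)^2u+4\mu u=u^2+t|u|^3u,\qquad t=0,1 .
\]
Both satisfy our standing assumptions, with $c_0=1$, $c_3=-19/18$ and $\tau=1$. By \eqref{N1}, $\bG(\ba)=(a_0^2+2a_1^2)\ba$ for real $\ba$. Fix $\ba$ with $a_0^2+2a_1^2=1$ and $a_0a_1\ne0$. Suppose that both equations have solutions $W^t$ satisfying \eqref{uniform} for all small $\mu$. We derive a contradiction.

By \eqref{uniform}, \eqref{xy} and the interior estimate, $\xi^t:=\xi(W^t)=\OO(\ee^{-s/2})$. As in part (a), each $W^t$ is asymptotic to the wave \eqref{amps}. Put
\[
d=\max\{\eps,\|W^1-W^0\|\},\qquad V=(W^1-W^0)/d,
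\]
and pass to a sequence along which $\eps/d\to\vartheta$. With $\cR$ the remainder for $t=0$,
\begin{equation}\label{diff}
\cL V=\frac{\cN(\xi^1)-\cN(\xi^0)}d+\frac{\cR(\xi^1)-\cR(\xi^0)}d+\frac\eps d\big(0,\,P(|x^1|^3x^1)\big).
\end{equation}
The first term obeys \eqref{tight} with $\ee^{-s/2}$ in place of $\ee^{-s}$. The second has $*$-norm $\OO(\eps^{1/4})$, and the third has $*$-norm $\OO(\eps/d)$. So Lemma~\ref{lem:avg} applies to $V$.

To compute the first harmonic of the last term, note that $\psi_0-\psi_1$ is an odd multiple of $\pi/2$. For fixed $\theta$, the $x$-component of the wave \eqref{amps} is therefore a sinusoid of amplitude $2|q|\kappa$, where $\kappa^2=a_0^2+4a_1^2\cos^2m\theta$. The first harmonic of $|x|^3x$ is a positive constant times $|q|^3\kappa^3x$. Projecting with $P$, we find that the limit $p$ is bounded, has $\re p(0)=0$, and solves
\[
p''=p+c_3q^2D\bG(\ba)p-\vartheta c\,s^{1/2}|q|^3q\,\big(a_0\langle\kappa^3\rangle,\;a_1\langle2\kappa^3\cos^2m\theta\rangle\big),
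\]
where $c>0$ and $\langle\cdot\rangle$ is the mean over $\theta$. Since $\kappa$ increases strictly with $\cos^2m\theta$, we have $\langle2\kappa^3\cos^2m\theta\rangle>\langle\kappa^3\rangle$. Hence $\varphi=\re(a_1p_0-a_0p_1)$ satisfies
\[
\varphi''=\varphi+c_3q^2\varphi+\vartheta c's^{1/2}|q|^3q,\qquad \varphi(0)=0,\qquad c'\ne0 .
\]
Multiplying by $w$ and integrating, we obtain $\vartheta c'\int_0^\infty s|q|^5\,\mathrm ds=0$ from \eqref{w}. So $\vartheta=0$, and $\|V\|=1$ for small $\eps$.

By \eqref{uniform}, $x^1-x^0=\OO(\eps)$ on compact subsets of $\{s>0\}$. As $\eps/d\to0$, this gives $p=0$ and hence $\tilde p=0$. As in Lemma~\ref{lem:inv}, equation \eqref{diff} now gives $\|\cL V\|_*\to0$. Finally, $\cL$ has no nonzero bounded null solution, because $J_\nu(kr)$ grows. Thus $V=\cK\cL V$ and $\|V\|\to0$, a contradiction. \qed

\end{document}
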